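\documentclass{moriond}
\usepackage{amsmath,bm}
\newcommand{\Photo}{}

\begin{document}
\vspace*{4cm}
\title{EQUIVALENCE PRINCIPLE VIOLATION BY DARK MATTER CAPTURED IN THE GROWING EARTH: FROM ADIABATIC FILLING TO MICROSCOPE CONSTRAINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}

\maketitle\abstracts{
Ultralight scalar dark matter with a negative quadratic coupling to matter sees the Earth as a potential well. Tests of the equivalence principle have so far been interpreted with the bound states of this well left empty. We prove that, when a body is assembled slowly, each bound state acquires the occupation number that the galactic halo has at zero velocity. This holds for any shape of the body and any velocity distribution. For the Earth, a single level raises the mean square field at the surface by a factor of order $10^5\,(10^{-12}\,\mathrm{eV}/m_\varphi)^3$. For masses between $10^{-13}$ and $2\times10^{-12}$~eV, MICROSCOPE then excludes a continuous range of negative couplings, which starts three to six orders of magnitude below the non-resonant limit of the usual stationary solution. These constraints assume slow growth and no later loss of the captured field.}

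\section{Introduction}
General Relativity rests on the Einstein Equivalence Principle, and many models of dark matter (DM) break it. A simple example is a light scalar field whose square modulates the constants of Nature~\cite{damour,stadnik}. Hees {\it et al}~\cite{hees18,hees19} solved for such a field around a spherical body at rest in the DM and derived constraints from atomic clocks and from tests of the universality of free fall (UFF). They found screening for positive couplings. For negative couplings they found an amplification that diverges at discrete values.

Later work refined this stationary solution. A nonzero DM velocity turns the divergences into finite resonances, which are related to bound states at threshold~\cite{banerjee25,castillo}. The MICROSCOPE limits have been updated~\cite{banerjee22} and now include the full angular dependence caused by the DM wind~\cite{bouley,brzeminski}. Relaxation to the stationary solution has been studied for positive couplings, for which there are no bound states~\cite{burrage}. These analyses build the field out of scattering states alone. Halos bound to the Earth or the Sun have been considered separately, either as a postulate~\cite{halos} or as a product of self-interactions~\cite{budker}.

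We show that the coupling probed by UFF tests is enough to create a bound halo, because the Earth has not always existed. As it grew, its levels emerged from the continuum and carried DM with them. The underlying idea is well known for classical particles in a deepening gravitational well~\cite{steigman,griest}. To our knowledge, its wave counterpart for a matter coupling and the resulting constraints are new.

Section~\ref{sec:model} sets up the model and recalls the stationary limit. Section~\ref{sec:capture} derives the captured field. Section~\ref{sec:earth} confronts it with MICROSCOPE and discusses the assumptions involved.

\section{Quadratically coupled dark matter: modeling and observable effects}\label{sec:model}
\subsection{Field equation and galactic halo}
We follow the conventions of Hees {\it et al}~\cite{hees19} and drop the superscript $(2)$. A body $A$ has the mass $m_A(1+\alpha_A\varphi^2)$, where $\alpha_A$ is a linear combination of the couplings $d_e,d_{m_e},d_{\hat m},d_g$.\footnote{In the convention with $\varphi^2/2$ in place of $\varphi^2$, all couplings are twice as large.} With $\mu=m_\varphi c/\hbar$, the field obeys
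\begin{equation}\label{eq:KG}
\ddot\varphi+c^2(\mu^2+H)\varphi=0\,,\qquad H=-\nabla^2+U\,,\qquad U=\frac{8\pi G}{c^2}\alpha\rho\,,
\end{equation}
where $\rho$ is the matter density. Two slowly moving test masses have the differential acceleration
\begin{equation}\label{eq:acc}
\Delta\bm a=-\Delta\alpha\,c^2\,\bm\nabla\varphi^2\,.
\end{equation}

Far from matter, $\varphi$ is a Gaussian random field with $\langle\varphi^2\rangle=\varphi_0^2/2=4\pi G\rho_\mathrm{DM}/(\mu c)^2$. Its wave vectors have a normalized distribution $f(\bm k)$ in the frame of the body. The quantity that will control the capture is the volume
\begin{equation}\label{eq:N}
N=(2\pi)^3f(\bm 0)=8\pi^{3/2}\left(\frac{c}{\mu v_0}\right)^3e^{-v_E^2/v_0^2}=2.27\times10^{26}\,m_{12}^{-3}\ \mathrm{m}^3\,,
\end{equation}
where $m_{12}=m_\varphi c^2/10^{-12}\,$eV. The explicit value is that of a Maxwellian halo with most probable speed $v_0=238$~km/s, crossed at $v_E=250$~km/s. We take $\rho_\mathrm{DM}c^2=0.4$~GeV/cm$^3$.

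\subsection{The stationary solution}
Let $M$, $R$ and $\alpha_\oplus<0$ be the mass, radius and mass-averaged coupling of the Earth. The depth of the well is measured by
\begin{equation}\label{eq:x}
x^2=\frac{6|\alpha_\oplus|GM}{c^2R}=\frac{|\alpha_\oplus|}{2.39\times10^8}\,.
\end{equation}
For our masses the de Broglie wavelength is much larger than $R$. The stationary field outside a homogeneous Earth is then~\cite{hees18} $\varphi_0(1-a/r)\cos\mu ct$, with $a=R(1-\tan x/x)$. It gives an E\"otv\"os parameter of magnitude $|\Delta\alpha\,\varphi_0^2(c^2a/GM)(1-a/r)|$.

MICROSCOPE flew at $r=R+h$ with $h=710$~km and measured~\cite{microscope}
\begin{equation}\label{eq:data}
\eta=[-1.5\pm2.3\,(\mathrm{stat})\pm1.5\,(\mathrm{syst})]\times10^{-15}\,.
\end{equation}
Away from the poles of $\tan x$, one has $a\simeq R$ at large $x$, and the $2\sigma$ limit is
\begin{equation}\label{eq:old}
|\Delta\alpha|<7\times10^{13}\,m_{12}^2\,.
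\end{equation}

For $x>\pi/2$, the operator $H$ also has normalized real bound states $\psi_b$, with eigenvalues $-\kappa_b^2$ and frequencies $\omega_b=c(\mu^2-\kappa_b^2)^{1/2}$. The boundary condition at infinity does not fix their amplitudes, which are set by the history of the body. We work throughout in the stable regime, where every $\kappa_b<\mu$. Beyond it the Earth scalarizes and Eq.~(\ref{eq:KG}) needs a nonlinear completion.

\section{A halo captured by a growing body}\label{sec:capture}
\subsection{Slow growth}
We describe the growth by a potential $U(\tau,\bm r)$, with $\tau=\epsilon t\in[0,1]$, after which the body is static. We assume that (i) $U$ vanishes at $\tau=0$, is supported in a fixed ball, and is a $C^1$ function of $\tau$ with values in $L^\infty$; (ii) $\mu^2+H(\tau)$ is bounded below by a positive constant; and (iii) $f$ is bounded, and continuous at $\bm k=\bm 0$. A moving surface satisfies (i) once it is smoothed over any small depth. We assume neither symmetry nor monotonic growth, and levels may cross or enter and leave the continuum.

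{\it Under these assumptions, the bound part of the final field tends, as $\epsilon\to0$, to}
\begin{equation}\label{eq:main}
\varphi_\mathrm{bound}(t,\bm r)=\varphi_0\sum_b\left(\frac{N\mu c}{\omega_b}\right)^{1/2}\psi_b(\bm r)\,\mathrm{Re}\left(\xi_be^{-i\omega_bt}\right)\,,
\end{equation}
{\it where the $\xi_b$ are circular complex Gaussian variables with $\langle|\xi_b|^2\rangle=1$, independent of each other and of the unbound field.} The precise form of the limit is Eq.~(\ref{eq:cov}) below.

\subsection{Derivation}
The usual adiabatic theorem does not apply, since a level has no gap when it emerges from the continuum. We therefore follow a smooth function of $H$ that is constant on all bound states, instead of following individual levels. The averaging argument is in the spirit of the gapless adiabatic theorems~\cite{avron,teufel}. The reverse problem, in which a level dives into the continuum, was treated by Cornean {\it et al}~\cite{cornean} in a model of a quantum dot.

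\subsubsection{First order form}
Let $A=c(\mu^2+H)^{1/2}$ and $z=A^{1/2}\varphi+iA^{-1/2}\dot\varphi$. A prime denotes $d/d\tau$. Define $B=(A^{1/2})'A^{-1/2}$ and $B_\pm=(B\pm B^\dagger)/2$. For $Z=(z,\bar z)$, Eq.~(\ref{eq:KG}) becomes
\begin{equation}
\dot Z=(-i\mathcal A+\epsilon\mathcal B)Z\,,\qquad
\mathcal A=\begin{pmatrix}A&0\\0&-A\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}B_-&B_+\\B_+&B_-\end{pmatrix}.
\end{equation}

We use two standard facts. First, a bounded potential of compact support produces no positive eigenvalue~\cite{kato}. Second, $A'$, $(A^{1/2})'$ and $\chi(H)'$, for $\chi\in C_c^\infty$, are norm-convergent integrals over $\lambda$ of $(H-\lambda)^{-1}U'(H-\lambda)^{-1}$. This follows from the integral formula for fractional powers and from the Helffer-Sj\"ostrand formula~\cite{davies}. Since $U'(H-\lambda)^{-1}$ is compact, these derivatives and $\mathcal B$ are compact, and they are norm-continuous in $\tau$. The propagator $T(t)$ therefore exists, and $\|T^{\pm1}\|\le e^{\max\|\mathcal B\|}$ for $t\le1/\epsilon$.

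The field remains Gaussian. Its covariance $\Gamma=\langle ZZ^\dagger\rangle/(\mu c\varphi_0^2)$ evolves as $\Gamma=T\Gamma_0T^\dagger$, where $\Gamma_0=(2\pi)^3\mathrm{diag}(f(\bm k),f(-\bm k))$ in Fourier space.

\subsubsection{Two adiabatic invariants}
Fix $\delta>0$. Take $\chi\in C_c^\infty$ with $0\le\chi\le1$, equal to $1$ on $[-\mu^2,\delta]$ and to $0$ above $2\delta$. Let $X(\tau)$ be either the identity or $\mathrm{diag}(\chi(H(\tau)),0)$. Both commute with $\mathcal A$, so
\begin{equation}\label{eq:K}
\frac{d}{dt}\left(T^\dagger XT\right)=\epsilon\,T^\dagger KT\,,\qquad K=X'+X\mathcal B+\mathcal B^\dagger X\,.
\end{equation}
The operator $K$ is compact and norm-continuous in $\tau$.

We claim that $K$ has no component within any eigenspace of $\mathcal A$. Because $A>0$, the eigenprojectors of $\mathcal A$ are $\mathrm{diag}(\Pi,0)$ and $\mathrm{diag}(0,\Pi)$, where $\Pi$ is an eigenprojector of $H$ with eigenvalue $\lambda\in(-\mu^2,0]$. For $X=1$, the diagonal blocks of $K$ vanish because $B_-^\dagger=-B_-$. For the other choice, the lower diagonal block vanishes and the upper one gives
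\begin{equation}
\Pi\left(\chi(H)'+[\chi(H),B_-]\right)\Pi=\frac{d\chi}{d\lambda}(\lambda)\,\Pi U'\Pi=0\,.
\end{equation}

At fixed $\tau$, consider the average $\bar K_\Theta=\Theta^{-1}\int_0^\Theta e^{i\mathcal A\theta}Ke^{-i\mathcal A\theta}d\theta$. For an operator of finite rank, the mean ergodic theorem in the Hilbert-Schmidt space shows that this average converges to the sum of its components within the eigenspaces of $\mathcal A$. Averaging and taking these components are both contractions in operator norm, so the convergence extends in that norm to compact operators. Hence $\|\bar K_\Theta(\tau)\|\to0$ as $\Theta\to\infty$, for every $\tau$.

Now cut $[0,1/\epsilon]$ into intervals $[t_j,t_j+\Theta]$. On each of them, $T(t_j+\theta)=e^{-i\mathcal A(\epsilon t_j)\theta}T(t_j)+O(\epsilon\Theta+\epsilon\Theta^2)$. Integrating Eq.~(\ref{eq:K}) produces a Riemann sum, and with $T=T(1/\epsilon)$ we get
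\begin{equation}
\limsup_{\epsilon\to0}\left\|T^\dagger X(1)T-X(0)\right\|\le e^{2\max\|\mathcal B\|}\int_0^1\|\bar K_\Theta(\tau)\|\,d\tau\,.
\end{equation}
The right side tends to zero as $\Theta\to\infty$ by dominated convergence. The choice $X=1$ gives $T^\dagger-T^{-1}\to0$, since $T^{-1}$ is uniformly bounded. Consequently, in norm,
\begin{equation}\label{eq:inv}
TT^\dagger\to1\,,\qquad X(1)T-TX(0)\to0\,.
\end{equation}

\subsubsection{Occupation of the bound states}
Let $\mathcal P=\mathrm{diag}(\sum_b|\psi_b\rangle\langle\psi_b|,0)$ at $\tau=1$, and take $X=\mathrm{diag}(\chi(H),0)$, so that $\mathcal P=\mathcal PX(1)$. Equation~(\ref{eq:inv}) gives
\begin{equation}
\mathcal P(\Gamma-N)=\mathcal PX(1)T(\Gamma_0-N)T^\dagger+o(1)=\mathcal PT\,X(0)(\Gamma_0-N)\,T^\dagger+o(1)\,.
\end{equation}
Since $H(0)=-\nabla^2$, the norm of $X(0)(\Gamma_0-N)$ is at most $(2\pi)^3\sup_{k^2\le2\delta}|f(\bm k)-f(\bm 0)|$. Letting $\epsilon\to0$ and then $\delta\to0$, we obtain
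\begin{equation}\label{eq:cov}
\lim_{\epsilon\to0}\|\mathcal P\Gamma-N\mathcal P\|=0\,.
\end{equation}
In the limit, each amplitude $z_b=\int\psi_bz\,d^3r$ thus has the variance $N\mu c\varphi_0^2$, satisfies $\langle z_b^2\rangle=0$, and is uncorrelated with all other modes. Uncorrelated jointly Gaussian variables are independent. Using $\varphi=A^{-1/2}\mathrm{Re}\,z$ yields Eq.~(\ref{eq:main}), which completes the proof.

\subsection{A finite growth rate}\label{sec:rate}
Equation~(\ref{eq:cov}) gives no rate of convergence. For a spherical level, the rate can be estimated in the zero-range approximation, valid for wavelengths much larger than the body. We use the time reverse of Demkov's solution for electron detachment~\cite{demkov}.

Near threshold, the radial amplitude obeys $i\partial_tu=-D\partial_r^2u$ with $D=c/2\mu$. The body imposes $\partial_ru=-\kappa(t)u$ at $r=0$, and we linearize $\kappa=\beta t$. In Fourier space this boundary condition is a first order equation, whose solution gives
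\begin{equation}
u\propto\int d\omega\,\exp\left(-i\omega t-wr-\frac{2iDw^3}{3\beta}\right)\,,\qquad \omega=-Dw^2\,,
\end{equation}
with $w>0$ for $\omega<0$, and $w=ik$, $k>0$, for $\omega>0$. At late times only the stationary point $w=\beta t$ contributes, and $u$ is the bound state. At early times $u$ is an incoming packet whose wave numbers are distributed as $k^2e^{-k^3/k_*^3}dk$, with $k_*^3=3\mu\beta/2c$. The captured amplitude is the overlap of the halo with this packet, so $N$ is replaced by
\begin{equation}\label{eq:rate}
N_\beta=\frac{6\pi^2}{k_*^3}\int d^3k\,f(\bm k)\,e^{-k^3/k_*^3}\,.
\end{equation}
This tends to $N$ as $\beta\to0$, which is an independent check of Eq.~(\ref{eq:main}).

For a sphere that grows at fixed $U=-q^2$, one has $\beta=q^2\dot R$. The two limits of Eq.~(\ref{eq:rate}) are then summarized by
\begin{equation}\label{eq:speed}
\frac{N_\beta}{N}\simeq\min\left\{1,\ \frac{0.4\ \mathrm{m/s}}{\dot R}\,\frac{\mu^2}{q^2}\right\}\,.
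\end{equation}
Accretion of the Earth over $30$~Myr corresponds to $\dot R\sim10^{-8}$~m/s, far inside the slow regime. Levels with angular momentum require slower growth because of the centrifugal barrier. Our constraints will not rely on them.

\section{Can the Earth carry such a halo?}\label{sec:earth}
\subsection{The signal of one level}
Outside a spherical Earth, a spherical level has $\psi^2=C^2e^{-2\kappa r}/4\pi r^2$. By Eqs.~(\ref{eq:acc}) and (\ref{eq:main}), it produces a static radial acceleration. On a circular orbit this has the same signature as an E\"otv\"os parameter of magnitude $\bar\eta|\xi|^2$. With $y=\kappa R$ and $\zeta=|\Delta\alpha/\alpha_\oplus|$, we find
\begin{equation}\label{eq:eta}
\bar\eta=\zeta\eta_0\,x^2y\,\frac{C^2}{2\kappa}\,(1+\kappa r)e^{-2\kappa r}\,\frac{\mu c}{\omega}\,,\qquad
\eta_0=\frac{2\rho_\mathrm{DM}c^2N}{3GM^2\mu^2r}=2.24\times10^{-14}\,m_{12}^{-5}\,.
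\end{equation}
We will only use $\mu c/\omega\ge1$. The level also produces a term at the frequency $2\omega$, which is far above the measurement band.\footnote{We disregard the very thin strip at the edge of stability in which $\omega$ falls to the mHz range.}

\subsection{A test that allows for cancellations}
The Earth provides a single draw of $\xi$, and its signal could be cancelled by other modes. Both difficulties can be handled without computing those modes. The estimator $\hat\eta$ is linear in the acceleration, and hence quadratic in the field. If we fix all other modes and the instrumental errors, which are independent of $\xi$, then
\begin{equation}
\pm\hat\eta=\bar\eta\,|\xi-\xi_0|^2+\eta_1
\end{equation}
for some constants $\xi_0$ and $\eta_1$. The condition $|\hat\eta|\le\Delta$ confines $\xi$ to a ring of area at most $2\pi\Delta/\bar\eta$. The probability density of $\xi$ never exceeds $1/\pi$, so
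\begin{equation}
\mathrm{Prob}\left(|\hat\eta|\le\Delta\right)\le2\Delta/\bar\eta\,.
\end{equation}
The measured value in Eq.~(\ref{eq:data}) lies within $\Delta=2.5\times10^{-15}$. {\it A model is therefore excluded at 95\% confidence as soon as one of its levels has $\bar\eta\ge10^{-13}$.}

\subsection{An arbitrary density profile}
Let $U\le0$ be any spherical potential supported in $r\le R$. Two inequalities control its ground state, whose radial function $u=\sqrt{4\pi}\,r\psi$ is positive.

The first one bounds the binding. Consider the trial function equal to $r$ inside the body and to $Re^{-y_0(r/R-1)}$ outside. The quadratic form of $H+y_0^2/R^2$ takes on it the value $R(1+y_0+y_0^2/3-x^2/3)$. The variational principle gives
\begin{equation}\label{eq:bind}
x^2\ge3+3y_0+y_0^2\quad\Longrightarrow\quad y\ge y_0\,.
\end{equation}

The second one bounds the tail. The function $v=e^{-\kappa r}(\partial_ru+\kappa u)$ vanishes for $r\ge R$ and satisfies $\partial_rv=e^{-\kappa r}Uu\le0$. Thus $v\ge0$, so $e^{\kappa r}u$ increases to its exterior value $C$. It follows that $1=\int u^2dr\le C^2/2\kappa$, and Eq.~(\ref{eq:eta}) gives
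\begin{equation}\label{eq:any}
\bar\eta\ge\zeta\eta_0\,x^2y\,(1+1.111y)\,e^{-2.223y}\,.
\end{equation}

Suppose that $m_{12}\le0.1$ and $|\alpha_\oplus|\ge7.3\times10^8$. Then $x^2>3$, Eq.~(\ref{eq:bind}) gives $y\ge0.01$, and stability gives $y<\mu R\le3.23$. With $x^2$ replaced by $3$, the right side of Eq.~(\ref{eq:any}) is log-concave in $y$, so its minimum is at an end of this interval. This gives $\bar\eta\ge0.029\,\zeta\eta_0\ge6\times10^{-11}\zeta$. {\it For $m_\varphi\le10^{-13}$~eV and $\zeta\ge2\times10^{-3}$, every stable coupling with $\alpha_\oplus\le-7.3\times10^8$ is excluded, whatever the radial profile.} Each of the four couplings taken alone meets the condition on $\zeta$.

\subsection{A homogeneous Earth}
Larger masses can be reached with the homogeneous model commonly used in the literature. Set $P=(x^2-y^2)^{1/2}$. Matching $\sin(Pr/R)$ to the exterior solution and normalizing gives
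\begin{equation}\label{eq:levels}
\Phi(y)\equiv P+\arccos(y/x)=n\pi\,,\qquad \frac{C^2}{2\kappa}=\frac{P^2e^{2y}}{x^2(1+y)}\,,\qquad n=1,2,\dots
\end{equation}
At the surface, one level contributes to $\langle\varphi^2\rangle$ at least $N\psi^2(R)$ times the galactic value, where
\begin{equation}
N\psi^2(R)=\frac{N}{2\pi R^3}\,\frac{yP^2}{(1+y)x^2}\,,\qquad \frac{N}{2\pi R^3}=1.4\times10^5\,m_{12}^{-3}\,.
\end{equation}
No resonance is needed for this enhancement. Since $1+\kappa r\ge1+y$, a sufficient condition for exclusion is
\begin{equation}\label{eq:W}
W\equiv yP^2e^{-0.223y}\ge4.47\,m_{12}^5/\zeta\,.
\end{equation}

Two estimates show that the excluded range has no gaps. For the ground state, $P\in(\pi/2,\pi)$, and both $P$ and $y$ increase with $x$. The function $ye^{-0.223y}$ is log-concave and is larger at $9.7$ than at $1.3$. Hence
\begin{equation}\label{eq:ground}
W(y)\ge W(y_0)\qquad\text{for } y_0\le1.3\ \text{ and }\ y_0\le y\le9.7\,.
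\end{equation}

For $x\ge4$, consider instead the shallowest level with $y\ge1$. It exists because $\Phi$ decreases to zero and $\Phi(1)>\pi$, and it satisfies $\Phi(y)>\Phi(1)-\pi$. This implies $P>\sqrt{x^2-1}-\pi$, and therefore $y^2<2\pi x$. Stability requires $x^2<\mu^2R^2+\pi^2$, that is $x<32.5$ for $m_{12}\le1$ and $x<65$ for $m_{12}\le2$. Evaluating $ye^{-0.223y}$ at the ends of the interval $1\le y\le\sqrt{2\pi x}$ gives
\begin{equation}\label{eq:excited}
W\ge\gamma\left(\sqrt{x^2-1}-\pi\right)^2\,,\qquad \gamma=0.59\ \ (m_{12}\le1)\,,\qquad\gamma=0.22\ \ (m_{12}\le2)\,.
\end{equation}

Table~\ref{tab} follows from these two estimates. At $m_{12}=0.3$, stability gives $y<9.7$, and Eq.~(\ref{eq:ground}) applies with $y_0=0.005$, $0.04$, $0.14$ and $1.15$ for the four rows. At $m_{12}=1$, the $d_e$ entry uses $y_0=1.3$, with Eq.~(\ref{eq:excited}) taking over for $x\ge9.7$. The remaining entries at $m_{12}=1$ and $2$ use Eq.~(\ref{eq:excited}) alone.

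\begin{table}[t]
\caption[]{Values of $-d_j$ above which all stable couplings are excluded at 95\% confidence, with one coupling switched on at a time. The column $m_{12}=0.1$ holds for any radial profile, and the next three are for a homogeneous Earth. The last column is the stationary limit of Eq.~(\ref{eq:old}), divided by $m_{12}^2$. The charges are those of Hees {\it et al}~\cite{hees18} for an Earth made of 32\% Fe and 68\% SiO$_2$.}
\label{tab}
\begin{center}\scriptsize
\begin{tabular}{|c|cc|cccc|c|}\hline
 & $\alpha_\oplus/d_j$ & $|\Delta\alpha/d_j|$ & $m_{12}=0.1$ & $0.3$ & $1$ & $2$ & stationary\\\hline
$d_e$ & $1.87\times10^{-3}$ & $1.94\times10^{-3}$ & $4.0\times10^{11}$ & $3.2\times10^{11}$ & $8.0\times10^{11}$ & $1.1\times10^{14}$ & $4\times10^{16}$\\
$d_{m_e}$ & $2.69\times10^{-4}$ & $3.13\times10^{-5}$ & $2.8\times10^{12}$ & $2.3\times10^{12}$ & $1.2\times10^{14}$ & -- & $2\times10^{18}$\\
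$d_{\hat m}$ & $8.05\times10^{-2}$ & $2.69\times10^{-3}$ & $9.1\times10^{9}$ & $8.3\times10^{9}$ & $1.0\times10^{12}$ & -- & $3\times10^{16}$\\
$d_g$ & $0.919$ & $2.66\times10^{-3}$ & $8.0\times10^{8}$ & $1.5\times10^{9}$ & -- & -- & $3\times10^{16}$\\\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Comparison with other constraints and range of validity}
The entries of Table~\ref{tab} are $10^3$ to $10^6$ times smaller than the stationary limit from the same data. At these couplings, the stationary solution excludes only narrow windows around its poles. The entries also lie below the onset of scalarization of the Earth. For a homogeneous Earth this occurs at $|\alpha_\oplus|=4\times10^9$, $2.4\times10^{10}$, $2.5\times10^{11}$ and $10^{12}$ for the four masses. For $d_e$ at $10^{-12}$~eV, we gain a factor of about $5\times10^4$ on the stationary limit and $170$ on the scalarization threshold.

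Stars scalarize at much smaller couplings than the Earth, and the resulting bounds~\cite{hook,bartnick} remain stronger than ours wherever they apply. They require the coupling to persist until particle masses shift enough to have an observable effect on the star, so they depend on the completion of the model at large field values. Our bound uses the coupling only at the field values of the halo, where $|\alpha_\oplus|\varphi^2\sim10^{-23}\,m_{12}^{-5}$ for $x$ of order one.

Applying Eq.~(\ref{eq:main}) to the real Earth involves three assumptions that we have not proved. The first is that Eq.~(\ref{eq:KG}) has held since the Earth formed, with no loss through dissipation or self-interactions. The second is that the ambient phase space density at that time was the value in Eq.~(\ref{eq:N}). We treated the Earth as isolated, whereas waves that are slow relative to it are bound to the Sun. For particles, such orbits are expected to be filled to about the galactic phase space density~\cite{griest,gould}. A tenfold smaller $N$ would lower the mass reach of the ground state by a factor $10^{1/5}\simeq1.6$.

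The third assumption is that the level we use emerged during a quiet phase of growth and kept its population afterwards. Giant impacts may violate it. This matters least for the ground state, which is never degenerate and crosses no other level. Even if the ground state emerged during an impact, with $\dot R\sim1$~km/s, Eqs.~(\ref{eq:speed}) and (\ref{eq:eta}) give the estimate $\bar\eta\simeq7\times10^{-15}\zeta\,m_{12}^{-3}$ at $x\simeq3$. For $d_e$, this still exceeds $10^{-13}$ up to $m_\varphi\simeq4\times10^{-13}$~eV.

\section{Conclusion}
For negative quadratic couplings, the stationary solution omits what can be the largest part of the DM field near a planet. We have proved that slow growth fills every bound state to the zero-velocity occupation of the galactic halo, which fixes the statistics of a bound halo with no new parameter. Under the assumptions of Section~\ref{sec:earth}, MICROSCOPE then excludes a range of couplings that has no gaps and extends well below the earlier limit from the same experiment. The constraints on positive couplings are unchanged.

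The captured field also affects clocks and other local sensors. It produces sharp lines at the frequencies $2\omega_b$ and $\omega_b\pm\omega_{b'}$, which are not broadened by the galactic velocity dispersion. Searches for such lines, together with a treatment of the levels with angular momentum for a realistic accretion history, could extend these constraints to larger masses.

\end{document}
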